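\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate{itemsep=0pt,topsep=3pt}
\setenumerate[1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innermaintheorem}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnermaintheorem{\ref{#1}}\innermaintheorem}
  {\endinnermaintheorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\lev}{lev}

\title{On MDS array codes that can be decoded by peeling}
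\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider MDS array codes in which the data can be recovered from any $k$ of the $n$ columns by peeling, that is, by repeatedly solving an equation with a single unknown. They are known as MDS array BP-XOR codes. Families of such codes were known for $k=2$ and $k=n-2$, while the constructions for general $k$ store more than an MDS code does. We prove that these codes exist for all $n$ and $k$, and that the least possible number of rows lies between $\binom nk$ and $\binom nk^2$, up to factors polynomial in $n$. With more rows, they can also be chosen systematic of the lowest possible density. The codes work over every group, commutative or not, and yield black-box threshold secret sharing schemes in which each share is exactly as large as the secret.
\end{abstract}

\maketitle

\section{Introduction}

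An \emph{$[n,k]$ array code} with $m$ rows encodes $km$ variables into an $m\times n$ array of symbols, each of which is the sum of some of the variables. It is \emph{MDS} if any $k$ columns determine the variables. We call it \emph{peelable} if any $k$ columns do so by peeling: one looks for a symbol in which exactly one variable is still unknown, solves for that variable, and repeats. Peeling is the form that belief propagation takes on the erasure channel, and it is the decoder of Luby's LT codes \cite{Luby}. An LT decoder needs more symbols than there are variables and fails with small probability. A peelable code has no symbol to spare and may never fail. The repetition code and the parity check code are peelable, so from now on we assume $2\le k\le n-2$.

Peelable codes were introduced for distributed storage by Wang \cite{Wang12,Wang13}, under the name \emph{MDS array BP-XOR codes}. He treated the cases $k=2$ and $k=n-2$. As with the earlier B-codes of Xu, Bohossian, Bruck and Wagner \cite{XBBW}, these cases are closely tied to perfect one-factorizations of complete graphs. Paterson, Stinson and Wang \cite{PSW} proved necessary conditions on the \emph{degrees} of the symbols, meaning the number of variables they contain. They also gave several further examples and characterized the codes of degree two.

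For general $k$ there are the Mojette codes \cite{NKE} and the zigzag-decodable or shift-XOR codes \cite{SG,FYX}, whose columns are sums of shifted copies of $k$ data strings. They can be decoded by peeling, but the shifts make the columns longer than $m$. Arslan \cite{Ars18,Ars22} proposed such \emph{asymptotically MDS} codes as a substitute for exact ones, and applied them to distributed matrix multiplication. As far as we know, it has remained open whether exact peelable codes exist for all $n$ and $k$, or even whether $k$ and $n-k$ can both be arbitrarily large.

The purpose of this paper is to show that they always exist.

\begin{maintheorem}{thm:shift}
For all $2\le k\le n-2$ there is a systematic peelable $[n,k]$ array code with
\[m=k^3(n-k)^3\binom nk^2\]
rows, whose parity symbols have average degree at most $k+\frac1{n-k}$.
\end{maintheorem}

The construction is explicit. The number of rows is large, but a short counting argument shows that it has to be.

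\begin{maintheorem}{thm:lower}
Every peelable $[n,k]$ array code has at least $\frac1{k(n-k+1)}\binom nk$ rows.
\end{maintheorem}

Thus the least number of rows is polynomial in $n$ when $k$ or $n-k$ is fixed, and exponential in $n$ when the rate $k/n$ is fixed. For comparison, the bound of \cite{PSW} for codes of maximum degree $k$, as stated in \cite{Ars18}, is $n\le km+1+\max\{k-3,0\}$. We have not been able to decide whether the true exponent of $\binom nk$ is $1$, $2$, or something in between.

Next we consider the density. In a systematic MDS array code each variable occurs in at least $n-k$ parity symbols, so the parity symbols have average degree at least $k$. Codes meeting this bound are said to have \emph{lowest density}. They were studied by Blaum and Roth \cite{BR} and subsequently in \cite{LR,CB}. For $k,n-k\ge3$ these works obtain binary examples only for special parameters, even though they put no restriction on the decoder. The codes of Theorem~\ref{thm:shift} come close to the bound on average, although a few of their symbols have very large degree. If we allow many more rows, we can attain it exactly.

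\begin{maintheorem}{thm:lowest}
For all $2\le k\le n-2$ there is a systematic peelable $[n,k]$ array code in which every parity symbol has degree $k$ and every variable occurs in exactly $n-k$ parity symbols.
\end{maintheorem}

Finally, peeling makes no use of commutativity. Our codes therefore work over all groups at once, which for the free group means the following.

\begin{maintheorem}{thm:free}
For all $2\le k\le n-2$ there are an integer $m\ge1$ and subgroups $H_1,\dots,H_n$ of rank $m$ of the free group $F$ of rank $km$ such that $F$ is the free product of any $k$ of them.
\end{maintheorem}

Both constructions rest on the same observation. A set $A$ of $k$ columns gives a square system of equations, and peeling succeeds when this system has no cyclic dependencies. Suppose that part of the code is systematic on a set of columns that differs from $A$ in a single element. In that part, $A$ sees isolated equations in one unknown. Such an equation can be spliced into a cycle elsewhere, and the cycle is then cut open for $A$. The work lies in doing this for all $A$ together without creating new cycles. For Theorem~\ref{thm:shift} we start from shift codes, and Lemma~\ref{lem:potential} is a form of their known decoding order \cite{NKE,SG,FYX}. For Theorem~\ref{thm:lowest} we use cyclic covers of graphs \cite{GT}. The device of making a cyclic system triangular, by a cut that depends on which system is to be solved, appears for differences of two matrices in \cite[Proposition~7.1]{BCCGX}.

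Section~\ref{sec:prelim} fixes the notation and translates peeling into graph theory. Section~\ref{sec:lower} contains the lower bounds. Theorems~\ref{thm:shift} and~\ref{thm:lowest} are proved in Sections~\ref{sec:shift} and~\ref{sec:covers}, which can be read independently. In Section~\ref{sec:groups} we pass to arbitrary groups, and in Section~\ref{sec:crypto} we give the application to secret sharing.

\section{Preliminaries}\label{sec:prelim}

We fix $2\le k\le n-2$ and write $r=n-k$, $[n]=\{1,\dots,n\}$ and $M=\binom nk$. A \emph{receiver} is a $k$-element subset of $[n]$, and $\K$ is the set of all receivers. For $o\in B\subseteq[n]$ and $i\in[n]\setminus B$ we abbreviate $(B\setminus\{o\})\cup\{i\}$ to $B-o+i$.

\begin{definition}\label{def:code}
An \emph{$[n,k]$ array code} with $m\ge1$ rows consists of a set $X$ of $km$ \emph{variables} and an $m\times n$ array of non-empty subsets of $X$, the \emph{symbols}. The \emph{degree} of a symbol is its cardinality. The code is \emph{peelable} if for each receiver $A$ we can number the variables $x_1,\dots,x_{km}$ and the symbols $S_1,\dots,S_{km}$ in the columns indexed by $A$ in such a way that
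\begin{equation}\label{eq:triangular}
x_l\in S_l\subseteq\{x_1,\dots,x_l\}\qquad\text{for all }l.
\end{equation}
The code is \emph{systematic} if for each $x\in X$ a designated entry of the array equals $\{x\}$. The other $rm$ entries are then called the \emph{parity symbols}.
\end{definition}

A symbol stands for the sum of its variables. Each symbol can be used to solve for at most one variable, so \eqref{eq:triangular} says precisely that peeling recovers all of $X$ from the columns in $A$.

\begin{example}
Let $n=4$ and $k=m=2$, and index both the columns and the variables by $\Z/4\Z$. Put $x_j$ and $x_{j+1}+x_{j+2}$ in column $j$. The receiver $\{0,1\}$ finds $x_0,x_1,x_2,x_3$ in this order, and the receiver $\{0,2\}$ finds $x_0,x_2,x_1,x_3$. By symmetry this code, a B-code \cite{XBBW}, is peelable.
\end{example}

We will describe systematic codes by graphs.

\begin{definition}
A \emph{coloured graph} $\Gamma$ is a finite simple bipartite graph, whose two classes consist of \emph{information vertices} and \emph{parity vertices}, together with a colour in $[n]$ for each vertex. When we write an edge as $vp$, the information vertex comes first.

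For a receiver $A$, let $\Gamma_A$ be the subgraph induced by the information vertices with colour outside $A$ and the parity vertices with colour in $A$. A perfect matching $\mu$ of $\Gamma_A$ orients $\Gamma_A$: an edge $vp$ is directed from $p$ to $v$ if it lies in $\mu$, and from $v$ to $p$ otherwise. We call $\mu$ \emph{acyclic} if this orientation has no directed cycle.
\end{definition}

The edges of a directed cycle lie alternately inside and outside $\mu$.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a non-empty coloured graph such that $\Gamma_A$ has an acyclic perfect matching for every receiver $A$. Take the information vertices as variables. Let column $j$ consist of the sets $\{v\}$ for the information vertices $v$ of colour $j$, and of the neighbourhoods of the parity vertices of colour $j$. This is a systematic peelable $[n,k]$ array code.
\end{lemma}

\begin{proof}
Let $m_j$ be the number of vertices of colour $j$. The two classes of $\Gamma_A$ have equal size. Adding to both the information vertices with colour in $A$, we see that $\sum_{j\in A}m_j$ is the total number of information vertices. Comparing receivers that differ in one element shows that all $m_j$ have the same value $m$. Hence there are $km$ variables. Every parity vertex is matched for some $A$, so no symbol is empty.

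Now fix $A$. First list the variables with colour in $A$, each with its own symbol $\{v\}$. Then list the parity vertices of $\Gamma_A$ according to a topological order of $\Gamma_A$, each with the variable matched to it. Let $v$ be a neighbour of such a parity vertex $p$ that is not matched to $p$. Either $v$ has its colour in $A$, or $v$ is matched to some $p'$ and $p'\to v\to p$ is a directed path. In both cases $v$ was listed earlier. This proves \eqref{eq:triangular}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first recall the standard bounds on the degrees, see \cite{BR,PSW}. They show in what sense Theorem~\ref{thm:lowest} is optimal.

\begin{lemma}\label{lem:density}
In a peelable $[n,k]$ array code, each variable is absent from at most $k-1$ columns. Moreover,
\begin{enumerate}
\item if the code is systematic, then each variable occurs in at least $r$ parity symbols, and the parity symbols have average degree at least $k$;
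\item if $n>k(k-1)$, then some symbol has degree at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:triangular} a variable cannot be absent from all columns of a receiver, so it occurs in at least $r+1$ columns. In the systematic case the $rm$ parity symbols thus have total degree at least $krm$. If all degrees are below $k$, then $(k-1)nm\ge km(r+1)$, which is equivalent to $n\le k(k-1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every peelable $[n,k]$ array code has at least $\frac1{k(n-k+1)}\binom nk$ rows.
\end{theorem}

\begin{proof}
For a variable $x$, let $Z(x)$ be the set of columns from which $x$ is absent. Let $A$ be a receiver and let $x$ be the last variable in a numbering as in \eqref{eq:triangular}. Then $x$ occurs in only one symbol of $A$, so $Z(x)$ contains $k-1$ elements of $A$. By Lemma~\ref{lem:density} it contains nothing else. Thus each receiver contains a set $Z(x)$ of size $k-1$. There are at most $km$ such sets, and each lies in $n-k+1$ receivers.
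\end{proof}

\section{Codes from shifts}\label{sec:shift}

In this section we take a disjoint union of truncated shift codes. For each receiver this graph has a matching that misses a few vertices at either end of each shift code. We then complete all these matchings by rerouting edges from the middle.

\begin{lemma}\label{lem:potential}
Let $0\le a_1<\dots<a_d<k$ and $0\le b_1<\dots<b_d<r$ be integers. Then there are real numbers $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d$ of absolute value less than $kr$ such that
\[\alpha_s+a_sb_t\le\beta_t\qquad\text{for all }s,t,\]
with equality if and only if $s=t$.
\end{lemma}

\begin{proof}
Put $\alpha_1=0$, $\alpha_{s+1}=\alpha_s-(a_{s+1}-a_s)(b_s+\frac12)$ and $\beta_t=\alpha_t+a_tb_t$. Then $-kr<\alpha_s\le0$ and $0\le a_tb_t<kr$, which gives the bounds. The difference
\[(\alpha_{s+1}+a_{s+1}b_t)-(\alpha_s+a_sb_t)=(a_{s+1}-a_s)\big(b_t-b_s-\tfrac12\big)\]
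is positive for $s<t$ and negative for $s\ge t$. So $\alpha_s+a_sb_t$ has its unique maximum at $s=t$.
\end{proof}

\begin{definition}
Put $L=kr$, $T=LM$ and $N=LT$. There are $T$ triples $\theta=(B,o,i)$ with $B\in\K$, $o\in B$ and $i\in[n]\setminus B$. For each of them put $A_\theta=B-o+i$ and choose bijections
\[a\colon B\to\{0,\dots,k-1\}\quad\text{and}\quad b\colon[n]\setminus B\to\{0,\dots,r-1\}\qquad\text{with }a(o)=0\text{ and }b(i)=r-1.\]
The \emph{strip} of $\theta$ is the coloured graph with vertices $(c,z)$ for $c\in[n]$ and $0\le z<N$. The vertex $(c,z)$ has colour $c$ and \emph{level} $\lev(c,z)=z$. It is an information vertex if $c\in B$ and a parity vertex otherwise. For $h\in B$ and $j\notin B$ we join $(j,z)$ to $(h,z+a(h)b(j))$ whenever the latter vertex exists. The $N$ pairwise disjoint edges joining $(o,z)$ to $(i,z)$ are called \emph{special}. We let $\Gamma^0$ be the disjoint union of the $T$ strips.
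\end{definition}

\begin{lemma}\label{lem:strips}
For each receiver $A$ there are a matching $\mu^0_A$ of $\Gamma^0_A$ and a real function $\tau_A$ on the vertices of $\Gamma^0_A$ with the following properties.
\begin{enumerate}
\item We have $|\tau_A(x)-\lev(x)|<L$ for all $x$.
\item Each edge $vp$ of $\Gamma^0_A$ satisfies $\tau_A(v)\le\tau_A(p)$, with equality if and only if $vp\in\mu^0_A$.
\item The vertices of $\Gamma_A^0$ missed by $\mu^0_A$ can be partitioned into pairs $(v,p)$, with $v$ an information vertex of level less than $L$ and $p$ a parity vertex of level at least $N-L$. At most $N-6L$ of these pairs have any given pair of colours.
\item A special edge of the strip of $\theta$ lies in $\mu^0_A$ if and only if $A=A_\theta$. In that case it meets no other edge of $\Gamma^0_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the strip of $\theta=(B,o,i)$. Write $B\setminus A=\{h_1,\dots,h_d\}$ and $A\setminus B=\{j_1,\dots,j_d\}$, ordered so that $a_s=a(h_s)$ and $b_s=b(j_s)$ increase with $s$. These are the colours of the information vertices and of the parity vertices that the strip contributes to $\Gamma_A^0$. Match $(j_s,z)$ with $(h_s,z+a_sb_s)$ for $0\le z<N-a_sb_s$. With the numbers of Lemma~\ref{lem:potential}, define
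\[\tau_A(h_s,z)=z+\alpha_s\qquad\text{and}\qquad\tau_A(j_t,z)=z+\beta_t.\]
Then (i) and (ii) follow from that lemma.

For each $s$, the matching misses the lowest $a_sb_s$ vertices of colour $h_s$ and the highest $a_sb_s$ vertices of colour $j_s$. We pair these with each other. As $a_sb_s\le(k-1)(r-1)=L-(n-1)$, their levels are as claimed. Over all strips, the number of pairs with given colours is at most $N-(n-1)T$, and $(n-1)T=(n-1)LM\ge6L$. This proves (iii).

The special edges lie in $\Gamma^0_A$ only if $o\notin A$ and $i\in A$. In that case $o=h_1$ and $i=j_d$ by the choice of $a$ and $b$. So they lie in $\mu^0_A$ exactly when moreover $d=1$, that is, when $A=A_\theta$. They are then the only edges of the strip in $\Gamma_A^0$, which proves (iv).
\end{proof}

\begin{theorem}\label{thm:shift}
For all $2\le k\le n-2$ there is a systematic peelable $[n,k]$ array code with $m=k^3(n-k)^3\binom nk^2$ rows, whose parity symbols have average degree at most $k+\frac1{n-k}$.
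\end{theorem}

\begin{proof}
A \emph{defect} is a triple $(A,v,p)$, where $A$ is a receiver and $(v,p)$ is one of the pairs given for $A$ by Lemma~\ref{lem:strips}(iii). If $v$ and $p$ have colours $o$ and $i$, then $o\notin A$ and $i\in A$. To this defect we assign a special edge $v'p'$ in the strip of $\theta=(A-i+o,o,i)$, of some level $z$ with $3L\le z<N-3L$. Note that $A_\theta=A$, so $\theta$ determines $A$, $o$ and $i$. Hence at most $N-6L$ defects are sent to any one strip, and we may assign distinct edges to distinct defects.

Let $\Gamma$ be obtained from $\Gamma^0$ as follows: for each defect $(A,v,p)$, delete the assigned edge $v'p'$ and add the two edges $vp'$ and $v'p$. We call these the \emph{new} edges of the defect. They have the same colours as $v'p'$. On a new edge the level of the parity vertex exceeds that of the information vertex by more than $2L$, so it is not an edge of $\Gamma^0$. Because of their level, $v'$ and $p'$ do not occur in any defect, and hence each lies on exactly one new edge. In particular $\Gamma$ is simple.

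Fix a receiver $A$. By Lemma~\ref{lem:strips}(iv), the deleted edges that belong to $\mu^0_A$ are exactly those assigned to the defects of $A$. Replacing each of them by the two new edges of its defect turns $\mu_A^0$ into a perfect matching $\mu_A$ of $\Gamma_A$. To see that $\mu_A$ is acyclic, we distinguish three kinds of edges of $\Gamma_A$.
\begin{enumerate}
\item An edge of $\Gamma^0_A$ that has not been deleted. By Lemma~\ref{lem:strips}(ii), the function $\tau_A$ is constant along it if it lies in $\mu_A$, and strictly increases along it otherwise.
\item A new edge outside $\mu_A$. It is directed towards its parity vertex, so the level increases along it by more than $2L$. By Lemma~\ref{lem:strips}(i), the function $\tau_A$ strictly increases along it.
\item A new edge in $\mu_A$. It contains an end of a special edge $v'p'$ assigned to a defect of $A$. By Lemma~\ref{lem:strips}(iv), both $v'$ and $p'$ have degree one in $\Gamma_A$. So the edge lies on no cycle.
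\end{enumerate}
Thus $\tau_A$ would never decrease along a directed cycle, and would strictly increase at every second step. Hence there is no such cycle, and Lemma~\ref{lem:graph} applies.

Each colour occurs $m=TN=L^3M^2$ times. The graph $\Gamma^0$ has at most $krm$ edges, of which $m$ are special. Each defect uses up one special edge and raises the number of edges by one. So the $rm$ parity symbols have total degree at most $krm+m$.
\end{proof}

\section{Codes from covering graphs}\label{sec:covers}

In the previous section a vertex near the end of a strip may receive a new edge for each of many receivers. To keep the degrees fixed, we now only exchange the ends of existing edges. For this we record which receivers use which edge.

\begin{definition}
A \emph{marked graph} is a coloured graph $\Gamma$ together with a perfect matching $\mu_A$ of $\Gamma_A$ for each receiver $A$, such that every parity vertex has degree $k$, every information vertex has degree $r$, and every vertex and its neighbours have pairwise distinct colours.

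A \emph{type} is a triple $(o,i,f)$, where $o,i\in[n]$ are distinct and $f\subseteq\{A\in\K\mid o\notin A,\ i\in A\}$. The type of an edge $vp$ of a marked graph consists of the colour of $v$, the colour of $p$, and the set $\{A\mid vp\in\mu_A\}$. We say that a type $(o,i,f)$, or an edge of that type, \emph{meets} a set $\A\subseteq\K$ if $f\cap\A\ne\emptyset$.
\end{definition}

To \emph{switch} two disjoint edges $vp$ and $v'p'$ of the same type is to replace them by edges $vp'$ and $v'p$ of that type. We may switch several pairs at once, provided no edge is used twice. The types seen at each vertex do not change, so the result is again a marked graph. For any receiver $A$, the four edges either all belong to the subgraph for $A$ or none does. In the first case, the switch replaces directed edges $x\to y$ and $x'\to y'$ by $x\to y'$ and $x'\to y$.

\begin{lemma}\label{lem:block}
Let $(o,i,f)$ be a type and let $A\in f$. Then there is a marked graph $\Delta$ with $n$ vertices such that $\Delta_A$ is a single edge, and this edge has type $(o,i,f)$.
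\end{lemma}

\begin{proof}
Put $B=A-i+o$. Let $\Delta$ be the complete bipartite graph with information vertices $B$ and parity vertices $[n]\setminus B$, each vertex being its own colour. For a receiver $A'$, the graph $\Delta_{A'}$ is complete bipartite with classes $B\setminus A'$ and $A'\setminus B$, which have the same size. In particular $\Delta_A$ is the edge $oi$. If $A'\ne A$ and $\Delta_{A'}$ contains $oi$, then its classes have size at least two, so it has perfect matchings both with and without $oi$. We can therefore choose the $\mu_{A'}$ so that $oi\in\mu_{A'}$ exactly when $A'\in f$.
\end{proof}

We call $\Delta$ an \emph{$A$-block} of type $(o,i,f)$, and the edge of $\Delta_A$ its \emph{main edge}. A marked graph is \emph{good} for $\A\subseteq\K$ if $\mu_A$ is acyclic for all $A\in\A$ and every type that meets $\A$ is the type of some edge.

\begin{proposition}\label{prop:step}
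Let $\A\subseteq\K$ and $A\in\K\setminus\A$, and let $S\ge n^22^M$. If there is a marked graph with at most $S$ vertices that is good for $\A$, then there is one with at most $S^4$ vertices that is good for $\A\cup\{A\}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be good for $\A$, with $s\le S$ vertices.

(\emph{Construction}) For each edge in $\mu_A$, take an $A$-block of the type of that edge. Take one further $A$-block for each type that meets $\{A\}$ but not $\A$. Let $h_1,\dots,h_e$ be those edges of the blocks that meet $\A$ and are not main edges, and put $N=(e+1)(s+2)$.

Let $\widetilde\Gamma$ be the following $N$-fold cover of $\Gamma$. Its vertices are the pairs $(x,z)$, with $x$ a vertex of $\Gamma$ and \emph{level} $z\in\Z/N\Z$. For each edge $vp$ of $\Gamma$ and each $z$, we join $(p,z)$ to $(v,z+1)$ if $vp\in\mu_A$, and to $(v,z)$ otherwise. Lifting the colours and the matchings makes $\widetilde\Gamma$ a marked graph, in which each edge has the type of its image. For $vp\in\mu_A$ we call the edge between $(p,N-1)$ and $(v,0)$ a \emph{seam edge}.

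The type of $h_l$ meets $\A$, so it occurs in $\Gamma$. It does not meet $\{A\}$, since $h_l$ is not a main edge. Hence $\widetilde\Gamma$ has an edge $g_l$ of this type with both ends at level $l(s+2)$. In the disjoint union of $\widetilde\Gamma$ and the blocks, switch each seam edge with the main edge of the block taken for it, and switch $g_l$ with $h_l$ for $1\le l\le e$. Call the resulting marked graph $\Gamma'$. Every type that meets $\A\cup\{A\}$ occurs in $\Gamma'$.

(\emph{The receiver $A$}) The edges $h_l$ lie outside the subgraph for $A$, and hence so do the $g_l$ and the edges replacing them. Each vertex of a block that belongs to $\Gamma'_A$ therefore has degree one there. So a directed cycle of $\Gamma'_A$ would lie in $\widetilde\Gamma_A$ and avoid the seam edges. Read the levels as integers from $0$ to $N-1$. Along such a cycle they increase on the matched edges and are constant on the others, which is impossible.

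(\emph{A receiver $A'\in\A$}) A directed walk in $\widetilde\Gamma_{A'}$ projects to a directed walk in the acyclic graph $\Gamma_{A'}$. So $\widetilde\Gamma_{A'}$ is acyclic, and its directed walks have fewer than $s$ edges. Suppose that $C$ is a directed cycle of $\Gamma'_{A'}$. It does not lie within $\widetilde\Gamma$. It does not lie within a block either, because all block edges that meet $\A$ have been switched, while $C$ contains an edge matched for $A'$. No edge joins two different blocks, so $C$ alternates between $\widetilde\Gamma$ and blocks.

Let $P$ be a maximal subpath of $C$ inside $\widetilde\Gamma$, possibly a single vertex. It starts at the head of a switched edge $g$ of $\widetilde\Gamma_{A'}$ and ends at the tail of a switched edge $g'$ of $\widetilde\Gamma_{A'}$. Then $g,P,g'$ is a directed walk in $\widetilde\Gamma_{A'}$. By acyclicity $g\ne g'$. The level changes by at most one along an edge, so any two levels on this walk have distance less than $s$ in $\Z/N\Z$. But the level of each $g_l$ has distance more than $s$ from those of the seam edges and of the other $g_{l'}$. It follows that $g$ and $g'$ are both seam edges.

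Thus $C$ enters and leaves blocks only by edges created in the switches of seam edges. A block was switched with at most one seam edge, say $x\to y$. Each visit of $C$ to that block therefore comes from $x$ and returns to $y$. Replacing every visit by the corresponding seam edge gives a closed directed walk in $\widetilde\Gamma_{A'}$, a contradiction.

(\emph{Size}) There are at most $n^22^M\le S$ types, so there are at most $2S$ blocks. Hence $e+1\le2Skr$, and $\Gamma'$ has at most $2Skr(s+2)s+2Sn\le4krS^3+2Sn\le S^4$ vertices.
\end{proof}

\begin{theorem}\label{thm:lowest}
For all $2\le k\le n-2$ there is a systematic peelable $[n,k]$ array code in which every parity symbol has degree $k$ and every variable occurs in exactly $n-k$ parity symbols.
\end{theorem}

\begin{proof}
The empty graph is good for $\emptyset$. Applying Proposition~\ref{prop:step} once for each receiver, we obtain a marked graph that is good for $\K$. It is non-empty, because there are types that meet $\K$. Now apply Lemma~\ref{lem:graph}.
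\end{proof}

\begin{remark}
The proof gives $m\le(n^22^M)^{4^M}$. We do not know whether lowest density can be attained with a number of rows polynomial in $M$. By Lemma~\ref{lem:density}(ii), the maximum degree $k$ is optimal among all peelable codes once $n>k(k-1)$. For shorter lengths non-systematic codes can do better, as the $[5,3]$ code of degree two in \cite[Example~2]{Ars22} shows, and we have not determined the least maximum degree in that range.
\end{remark}

\section{Peelable codes over groups}\label{sec:groups}

Fix a peelable $[n,k]$ array code with $m$ rows, and choose an order on the variables within each symbol. For a group $G$ and an assignment in $G^X$, we evaluate a symbol as the product of its variables in this order. Each column then takes a value in $G^m$.

\begin{proposition}\label{prop:groups}
For every group $G$ and every receiver $A$, the evaluation map $G^X\to(G^m)^A$ is a bijection. Its inverse is computed by a sequence of multiplications and inversions that does not depend on $G$.
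\end{proposition}

\begin{proof}
In the numbering \eqref{eq:triangular}, the symbol $S_l$ evaluates to $y_l=u_lx_lw_l$, where $u_l$ and $w_l$ are words in $x_1,\dots,x_{l-1}$. For any given $y_1,\dots,y_{km}$ these equations have the unique solution defined recursively by $x_l=u_l^{-1}y_lw_l^{-1}$.
\end{proof}

\begin{theorem}\label{thm:free}
For all $2\le k\le n-2$ there are an integer $m\ge1$ and subgroups $H_1,\dots,H_n$ of rank $m$ of the free group $F$ of rank $km$ such that $F$ is the free product of any $k$ of them.
\end{theorem}

\begin{proof}
Take the code of Theorem~\ref{thm:shift}, let $F$ be free on $X$, and let $H_j$ be generated by the symbols in column $j$. By Proposition~\ref{prop:groups}, the $km$ symbols of any receiver generate $F$. Any $km$ elements that generate a free group of rank $km$ form a basis.
\end{proof}

\begin{remark}
Condition \eqref{eq:triangular} concerns only the support of the generator matrix. So over any ring we may give each occurrence of a variable an arbitrary unit as its coefficient, and the code remains MDS.
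\end{remark}

\section{Peelable codes in cryptography}\label{sec:crypto}

In a $k$-out-of-$n$ secret sharing scheme, any $k$ of the $n$ shares determine the secret, while the distribution of any $k-1$ shares does not depend on it. Such a scheme is \emph{black-box} if it works over a finite group using only multiplication, inversion and uniform sampling, in a way that is independent of the group. For abelian groups these schemes go back to Desmedt and Frankel \cite{DF}. Cramer and Fehr \cite{CF} showed that, when the secret is one group element, shares of $O(\log n)$ elements suffice, and that this order is in general necessary. Sharing over non-abelian groups was considered by Desmedt, Di Crescenzo and Burmester \cite{DDB}. For a long enough secret, peelable codes remove the expansion altogether, over all finite groups.

\begin{corollary}
Let $2\le k\le n-1$ and $m=k^3(n+1-k)^3\binom{n+1}k^2$. There is a black-box $k$-out-of-$n$ secret sharing scheme, valid over every finite group $G$, in which the secret and each share lie in $G^m$.
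\end{corollary}

\begin{proof}
Take the $[n+1,k]$ code of Theorem~\ref{thm:shift} and number its columns $0,\dots,n$. The dealer puts the secret in column $0$ and fills columns $1,\dots,k-1$ with independent uniform elements of $G$. By Proposition~\ref{prop:groups} the dealer can compute the unique assignment in $G^X$ with these columns, and it is uniform among the assignments that have the secret in column $0$. Party $j$ receives column $j$.

Any $k$ parties recover the assignment by peeling, and from it the secret. Any $k-1$ parties form a receiver together with column $0$. By Proposition~\ref{prop:groups} their shares are uniform in $(G^m)^{k-1}$, whatever the secret is.
\end{proof}

\end{document}
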